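# A direct proof of the duality between the twisted group algebra of the symmetric group and $\mathfrak q(n)$

Claude

*Autonomous unpublished manuscript*

## 0. Introduction

I. Schur [7] expressed the irreducible characters of the twisted group algebra $\mathcal A_k$ of the symmetric group $\mathfrak S_k$ in terms of $Q$-functions. A. N. Sergeev [8] found a duality on $W=(\mathbb C^{n|n})^{\otimes k}$ between the Lie superalgebra $\mathfrak q(n)$ and a larger algebra $\mathcal B_k$, attached to the hyperoctahedral group. M. Yamaguchi [12, Th. 4.1] connected these results by a duality between $\mathcal A_k$ itself and $\mathfrak q(n)$ on certain subspaces $W^\varepsilon\subset W$.

Yamaguchi's proof starts from the theorems of Schur and Sergeev. It factors $\mathcal B_k$ as a Clifford algebra times $\mathcal A_k$, matches the two lists of simple modules, and removes the Clifford factor case by case. The later accounts [3], [11] also pass through $\mathcal B_k$, using the split conjugacy classes of the hyperoctahedral group, a characteristic map, and a Morita superequivalence. The approach of [1] uses highest weight theory and a Schur functor.

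In this paper we prove Yamaguchi's theorem (Theorem 4.3) without any of these tools. From representation theory we assume only the general structure of semisimple superalgebras. About $Q$-functions we assume only their leading terms and the Cauchy identity. Schur's character formula and Sergeev's double centralizer theorem are obtained as consequences.

In §2, we prove a centralizer theorem inside an arbitrary simple superalgebra. It covers both parities of $k$ and both types of simple modules at once. In §3, we show that $\mathcal A_k$ and $\mathfrak q(n)$ both act through the simple superalgebra $Q(n)^{\otimes k}$, whose simple module is $W^\varepsilon$. In §4, we identify the constituents by counting the image of the enveloping algebra in two ways. One count gives the Cauchy kernel. A lower bound from a Clifford subalgebra then forces the other count to agree with the Cauchy identity term by term.

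Several ingredients are borrowed. The action of $\mathcal A_k$ on $W$ is due to Yamaguchi [12] and Sergeev [9], and [9, §4] notes that its supercentralizer in $\operatorname{End}(W)$ is generated by $\mathfrak q(n)$ and a Clifford algebra. The Clifford factor in Lemma 3.2 is Schur's basic spin representation. Lemma 2.1 is a standard property of graded central simple algebras (cf. [10]), and the induction in Theorem 3.4 is the usual one (cf. [8], [13]). Clifford algebras on weight spaces are familiar from [6]. S.-J. Cheng and W. Wang [2] deduced the Cauchy identity from Sergeev's character formula by decomposing a symmetric power. We run that implication backwards, using the classical uniqueness of triangular factorizations. Our contribution is to place the whole duality inside $Q(n)^{\otimes k}$ and to let one count replace the classification of simple modules.

All spaces are over $\mathbb C$, and all are finite dimensional except the enveloping algebra. We fix $k,n\ge1$ and write $k=2r+\kappa$ with $\kappa\in\{0,1\}$.

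## 1. Preliminaries and notation

### A. Partitions and $Q$-functions

Let $P_k$, $OP_k$ and $DP_k$ be the sets of all, odd and strict partitions of $k$. We write $l(\lambda)$ for the number of nonzero entries of a sequence $\lambda$, and put $DP_{k,n}=\{\nu\in DP_k: l(\nu)\le n\}$. For $\nu\in DP_k$, let $d(\nu),\delta(\nu)\in\{0,1\}$ be the parities of $l(\nu)$ and $k-l(\nu)$.

Let $x=(x_1,\dots,x_n)$ and $y=(y_1,\dots,y_n)$, and let $p_\mu$ be the power sum symmetric function. We use two facts about Schur's $Q$-functions [5, III, (2.6), (4.4) and §8].

**(Q1)** For $\nu\in DP_k$, the polynomial $Q_\nu(x)$ is zero if $l(\nu)>n$. Otherwise it is homogeneous of degree $k$, with lexicographically leading term $2^{l(\nu)}x^\nu$.

**(Q2)** Summing over all strict partitions $\nu$, we have
$$\prod_{a,b=1}^n\frac{1+x_ay_b}{1-x_ay_b}=\sum_\nu 2^{-l(\nu)}Q_\nu(x)Q_\nu(y).$$

### B. Simple superalgebras

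Modules, ideals and subalgebras are $\mathbb Z_2$-graded, $|a|$ is the degree of a homogeneous element, and tensor products follow the sign rule. The space $\operatorname{Hom}_B(U,U')$ is spanned by the homogeneous maps $f$ with $f(bu)=(-1)^{|f||b|}bf(u)$. We write $\cong$ for an isomorphism of either degree, and call an even isomorphism **strict**. An odd isomorphism from $U$ is the same as a strict isomorphism from the **shift** $\overline U$. The **character** of a module is the ordinary trace. It vanishes on odd elements and is unchanged by a shift.

Let $M(p,q)=\operatorname{End}(\mathbb C^{p|q})$, and let $Q(p)\subset M(p,p)$ consist of the matrices $\left(\begin{smallmatrix}C&D\\D&C\end{smallmatrix}\right)$. The following facts are standard [4], [10].

**(S1)** A superalgebra that is semisimple as an algebra is a direct sum of simple superalgebras, and its modules are direct sums of simple modules. A simple superalgebra $B$ is isomorphic to some $M(p,q)$ (**type** $M$, $t=0$) or some $Q(p)$ (**type** $Q$, $t=1$). Up to shift, its only simple module is the column space $U$, to which we assign the same type. The algebra $\operatorname{End}_B(U)$ has dimension $2^t$. If $t=1$, it contains an odd element $\theta$ with $\theta^2=-1$.

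**(S2)** If $B,B'$ are simple of types $t,t'$, with simple modules $U,U'$, then $B\otimes B'$ is simple of type $t+t' \bmod 2$. Denote its simple module by $U\circ U'$. If $tt'=0$, this is $U\otimes U'$. If $tt'=1$, then $U\otimes U'$ is the sum of two simple modules, namely the $\pm\sqrt{-1}$-eigenspaces $(U\otimes U')^\pm$ of $\theta\otimes\theta'$.

Let $e,f$ be even idempotents of a simple superalgebra $B$. The matrix description in (S1) shows that
$$\dim eBf=2^{-t}\dim eU\,\dim fU.\tag{1.1}$$
It also shows that, for $e\neq0$, the superalgebra $eBe$ is simple of type $t$, with simple module $eU$.

The Clifford algebra $\mathcal C_m=Q(1)^{\otimes m}$ is simple of dimension $2^m$. Hence, in a nonzero superalgebra, any $m$ anticommuting odd elements whose squares are nonzero scalars generate a copy of $\mathcal C_m$.

### C. The algebra $\mathcal A_k$

The superalgebra $\mathcal A_k$ has odd generators $\gamma_1,\dots,\gamma_{k-1}$ and relations
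$$\gamma_j^2=-1,\qquad(\gamma_j\gamma_{j+1})^3=-1,\qquad(\gamma_i\gamma_j)^2=-1\quad(|i-j|\ge2).\tag{1.2}$$
Up to sign, these are the Coxeter relations of $\mathfrak S_k$. So a word in the $\gamma_j$ depends, up to sign, only on the corresponding permutation $w$. Choose one such word $\gamma_w$ for each $w$. The elements $\pm\gamma_w$ form a finite group spanning $\mathcal A_k$, so $\mathcal A_k$ is semisimple.

For $\mu\in P_k$, let $\gamma^\mu$ be the product $\gamma_1\gamma_2\cdots\gamma_{k-1}$ with the factors indexed by $\mu_1,\mu_1+\mu_2,\dots$ omitted. Every $\gamma_w$ is conjugate to some $\pm\gamma^\mu$. A simple module is therefore determined up to isomorphism by its character values at the $\gamma^\mu$.

### D. The spaces $W$ and $W^\varepsilon$

Let $L=\mathbb C^{1|1}$, with even basis vector $v_0$ and odd basis vector $v_1$. Put $V=\mathbb C^n\otimes L$ and
$$W=V^{\otimes k}=(\mathbb C^n)^{\otimes k}\otimes L^{\otimes k}.$$
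The anticommuting odd involutions
$$J=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad P=\begin{pmatrix}0&-\sqrt{-1}\\\sqrt{-1}&0\end{pmatrix}$$
act on $L$, and hence on $V$. The superalgebra $Q(n)\subset\operatorname{End}(V)$ has basis $E_{ab},E_{ab}J$, where the $E_{ab}$ are the matrix units on $\mathbb C^n$. It supercommutes with $P$. With the supercommutator it is the Lie superalgebra $\mathfrak q(n)$, whose enveloping algebra we denote by $\mathcal U_n$.

For $X\in\operatorname{End}(V)$, let $X^{(i)}$ be $X$ acting on the $i$-th factor of $W$, with the sign rule. Put $\tau_i=P^{(i)}$ and $\eta_i=J^{(i)}$. These are $2k$ anticommuting odd involutions. Let $\sigma_j$ be the signed interchange of the factors $j$ and $j+1$. The actions of $\mathcal U_n$ and $\mathcal A_k$ on $W$ are
$$\Theta(X)=\sum_{i=1}^kX^{(i)}\quad(X\in\mathfrak q(n)),\qquad\Psi(\gamma_j)=\frac{\tau_j-\tau_{j+1}}{\sqrt2}\,\sigma_j.\tag{1.3}$$
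The relations (1.2) for $\Psi$ are checked in Lemma 3.2.

The operators $\zeta_i=\sqrt{-1}\,\tau_{2i-1}\tau_{2i}$, $1\le i\le r$, are commuting even involutions. For $\varepsilon\in\mathbb Z_2^r$, put
$$W^\varepsilon=\{w\in W:\zeta_iw=(-1)^{\varepsilon_i}w\text{ for all }i\},\qquad\alpha(\varepsilon)=\varepsilon_1+\dots+\varepsilon_r\in\mathbb Z_2.$$

## 2. Supercentralizers in a simple superalgebra

In this section, $R$ is a simple superalgebra and subalgebras contain its unit. For a subalgebra $B$, let $B^c$ be the span of the homogeneous elements of $R$ that supercommute with $B$.

**Lemma 2.1.** *If $B\subset R$ is simple, then multiplication $B\otimes B^c\to R$ is an isomorphism of superalgebras, $B^c$ is simple, and $B^{cc}=B$.*

*Proof.* Let $B^{\rm op}$ be the opposite superalgebra. By (S2), $B\otimes B^{\rm op}$ is simple. It acts on $R$ by $(a\otimes b)z=(-1)^{|b||z|}azb$, and $B$ is a simple submodule. So $R$ is a direct sum of copies of $B$ and its shift. The images of $1$ in these copies are homogeneous elements $z_i\in B^c$, and they form a basis of $R$ as a left $B$-module.

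If $\sum b_iz_i\in B^c$, then each $b_i$ lies in the supercenter of $B$, which is $\mathbb C$ for both $M(p,q)$ and $Q(p)$. Thus the $z_i$ form a basis of $B^c$, which proves the first assertion. An ideal $I$ of $B^c$ gives an ideal $B\otimes I$ of $R$, so $B^c$ is simple. Applying the first assertion to $B^c$ gives $\dim B^{cc}=\dim B$, whence $B^{cc}=B$. ∎

**Theorem 2.2.** *Let $N$ be a simple $R$-module, let $A\subset R$ be semisimple, and put $S=A^c$. Let $e_1,\dots,e_m$ be the units of the simple components of $A$. Then $S=\bigoplus_i e_iS$, each $e_iS$ is simple, and $S^c=A$. If $V_i$ and $U_i$ are simple modules of $e_iA$ and $e_iS$, then*
$$e_iN\cong V_i\circ U_i,\qquad t(V_i)+t(U_i)\equiv t(R)\pmod2.$$

*Proof.* The $e_i$ are even and central in $A$, so they belong to $S$ and are central there. The superalgebra $e_iRe_i$ is simple of type $t(R)$, with simple module $e_iN$. The supercentralizer of $e_iA$ in it is $e_iS$. By Lemma 2.1, $e_iS$ is simple and $e_iRe_i\cong e_iA\otimes e_iS$. Now (S2) gives the two displayed formulas.

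An element of $S^c$ commutes with every $e_i$, so it lies in $\bigoplus_i e_iRe_i$. By Lemma 2.1, its $i$-th component lies in $e_iA$. Hence $S^c=A$. ∎

## 3. A realization of $\mathcal A_k$ in $Q(n)^{\otimes k}$

From now on, put
$$R=Q(n)^{\otimes k}=\operatorname{End}\big((\mathbb C^n)^{\otimes k}\big)\otimes\mathbb C\langle\eta_1,\dots,\eta_k\rangle\subset\operatorname{End}(W).$$
By (S2), $R$ is simple of type $\kappa$ and dimension $2^kn^{2k}$. It supercommutes with all the $\tau_i$, so it preserves each $W^\varepsilon$.

**Lemma 3.1.** *Each $W^\varepsilon$ is a simple $R$-module, and there is an $R$-isomorphism $W^0\to W^\varepsilon$ of degree $\alpha(\varepsilon)$. Moreover $\operatorname{End}(W^\varepsilon)=\mathcal C_\kappa\otimes R$, where $\mathcal C_0=\mathbb C$ and $\mathcal C_1$ is generated by $\tau_k$.*

*Proof.* The operator $\tau_{2i}$ anticommutes with $\zeta_i$ and commutes with the other $\zeta_j$. So $\prod_i\tau_{2i}^{\varepsilon_i}$ is the required isomorphism, and $\dim W^\varepsilon=2^{k-r}n^k$. Thus $(\dim W^\varepsilon)^2=2^\kappa\dim R$, and $W^\varepsilon$ is simple by (1.1).

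If $k$ is odd, $\tau_k$ commutes with all the $\zeta_i$. So for either parity, the simple superalgebra $\mathcal C_\kappa\otimes R$ acts on $W^\varepsilon$. The action is faithful, and by dimension it gives all of $\operatorname{End}(W^\varepsilon)$. ∎

Let $s_j$ interchange the factors $j$ and $j+1$ of $(\mathbb C^n)^{\otimes k}$, and put $b_j=(\eta_j-\eta_{j+1})/\sqrt2$.

**Lemma 3.2.** *We have*
$$\Psi(\gamma_j)=\sqrt{-1}\,s_j\otimes b_j.\tag{3.1}$$
*The map $\Psi$ defines a homomorphism $\mathcal A_k\to R$, which is injective if $n\ge k$.*

*Proof.* Both sides act as $s_j$ on $(\mathbb C^n)^{\otimes k}$, and both acquire the same sign from the first $j-1$ factors of $L^{\otimes k}$. So it suffices to compare $(\tau_1-\tau_2)\sigma_1$ with $\sqrt{-1}(\eta_1-\eta_2)$ on $L\otimes L$. Write $v_{ab}=v_a\otimes v_b$. Both operators send $v_{00},v_{01},v_{10},v_{11}$ to $\sqrt{-1}$ times
$$v_{10}-v_{01},\qquad v_{11}-v_{00},\qquad v_{00}+v_{11},\qquad v_{01}+v_{10},$$
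respectively. This proves (3.1).

We have $b_j^2=1$, and $b_ib_j=-b_jb_i$ for $|i-j|\ge2$. The element $u=b_jb_{j+1}$ satisfies $u+u^{-1}=-1$, so $u^3=1$. These identities give (1.2). Finally, $\Psi(\gamma_w)$ is the permutation operator $w$ tensored with an invertible operator, and the permutation operators on $(\mathbb C^n)^{\otimes k}$ are linearly independent when $n\ge k$. ∎

Let $D(x)=\operatorname{diag}(x_1,\dots,x_n)^{\otimes k}\otimes1\in R$.

**Proposition 3.3.** *For $\mu\in P_k$, the trace of $\Psi(\gamma^\mu)D(x)$ on $W^\varepsilon$ is $2^{(l(\mu)+\kappa)/2}p_\mu(x)$ if $\mu\in OP_k$, and is $0$ otherwise.*

*Proof.* A nonconstant monomial in distinct $\eta_i$ has trace $0$ on $L^{\otimes k}$. By (3.1), the trace on $W$ is therefore $p_\mu(x)\,2^k\prod_ic_{\mu_i}$, where $c_m$ is the constant term of $\prod_{j=1}^{m-1}(\sqrt{-1}\,b_j)$.

Clearly $c_1=1$ and $c_2=0$. Let $m\ge3$. Since $\eta_1$ occurs only in the first factor, and $\eta_2$ only in the first two, a constant term must take $-\eta_2$ from the first factor and $\eta_2$ from the second. Hence $c_m=c_{m-2}/2$. So $\prod_i c_{\mu_i}$ equals $2^{-(k-l(\mu))/2}$ if $\mu\in OP_k$, and vanishes otherwise. By Lemma 3.1, the trace on $W^\varepsilon$ is $2^{-r}$ times the trace on $W$. ∎

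Put $A=\Psi(\mathcal A_k)$ and $S=\Theta(\mathcal U_n)$. Both are subalgebras of $R$. Conjugation by the $\sigma_j$ makes $\mathfrak S_k$ act on $R$ by signed permutations of the tensor factors.

**Theorem 3.4.** *We have $A^c=R^{\mathfrak S_k}=S$.*

*Proof.* The odd invertible operator $\tau_j-\tau_{j+1}$ supercommutes with $R$. By (1.3), a homogeneous element of $R$ therefore supercommutes with $\Psi(\gamma_j)$ exactly when it commutes with $\sigma_j$. This is the first equality.

Clearly $S\subset R^{\mathfrak S_k}$. For homogeneous $X_1,\dots,X_m\in Q(n)$, put
$$\langle X_1,\dots,X_m\rangle=\sum X_1^{(i_1)}\cdots X_m^{(i_m)},$$
summed over distinct indices $i_1,\dots,i_m$. For homogeneous $X\in Q(n)$, we have
$$\langle X_1,\dots,X_m\rangle\,\Theta(X)=\langle X_1,\dots,X_m,X\rangle+\sum_{j=1}^m\pm\langle X_1,\dots,X_jX,\dots,X_m\rangle.$$
By induction on $m$, all these elements lie in $S$. Those with $m=k$ are the symmetrizations of pure tensors, and they span $R^{\mathfrak S_k}$. ∎

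## 4. The duality of $\mathcal A_k$ and $\mathfrak q(n)$

By §3, Theorem 2.2 applies to $A$, $S$ and $N=W^\varepsilon$. We keep its notation $e_i,V_i,U_i$, and first determine these modules.

Write $D(x)=\sum_\lambda x^\lambda1_\lambda$, where $\lambda$ runs over the sequences of $n$ nonnegative integers with sum $k$. The $1_\lambda$ are the projections onto the weight spaces. They are orthogonal even idempotents with sum $1$, and they belong to $R^{\mathfrak S_k}=S$. For an $S$-module $U$, put
$$\operatorname{Ch}[U](x)=\operatorname{tr}_UD(x)=\sum_\lambda(\dim1_\lambda U)\,x^\lambda.$$

**Proposition 4.1.** *The modules $U_i$ can be indexed bijectively by $\nu\in DP_{k,n}$ so that $U_\nu$ has type $d(\nu)$ and*
$$\operatorname{Ch}[U_\nu](x)=2^{(d(\nu)-l(\nu))/2}Q_\nu(x).\tag{4.1}$$

*Proof.* Put $f_i=2^{-t(U_i)/2}\operatorname{Ch}[U_i]$ and $g_\nu=2^{-l(\nu)/2}Q_\nu$. We compute
$$H=\sum_{\lambda,\mu}\dim(1_\lambda S1_\mu)\,x^\lambda y^\mu$$
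in two ways.

The space $S=R^{\mathfrak S_k}$ is the $k$-th supersymmetric power of $Q(n)$. It has a basis of symmetrized products of $k$ elements $E_{ab}$ or $E_{ab}J$, in which no odd element is repeated. Each factor with indices $a,b$ contributes $x_ay_b$ to the weight. So $H$ is the part of degree $k$ in $x$ of the product in (Q2). On the other hand, we may apply (1.1) to each component $e_iS$. The two results give
$$\sum_if_i(x)f_i(y)=\sum_{\nu\in DP_{k,n}}g_\nu(x)g_\nu(y).\tag{4.2}$$

Next we claim:

$(*)$ *If the coefficient $c$ of $x^\lambda$ in $f_i$ is nonzero, then $c\ge2^{l(\lambda)/2}$.*

Indeed, $c>0$, and by (1.1) the superalgebra $1_\lambda e_iS1_\lambda$ has dimension $c^2$. The odd elements $F_a=\Theta(E_{aa}J)$ commute with $1_\lambda$ and anticommute with one another. They satisfy $F_a^21_\lambda=\Theta(E_{aa})1_\lambda=\lambda_a1_\lambda$. So the elements $e_iF_a1_\lambda$ with $\lambda_a>0$ generate a copy of $\mathcal C_{l(\lambda)}$ in this superalgebra. Hence $c^2\ge2^{l(\lambda)}$.

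We now prove the following by descending lexicographic induction on $\lambda$. If $\lambda\in DP_{k,n}$, then exactly one $f_i$ has leading monomial $x^\lambda$, and it equals $g_\lambda$. For any other $\lambda$, no $f_i$ has this leading monomial.

By induction and (Q1), we may cancel from (4.2) all the terms whose leading monomial exceeds $x^\lambda$. Compare the coefficients of $x^\lambda y^\lambda$ in what remains. On the right we get $2^{l(\lambda)}$ if $\lambda\in DP_{k,n}$, and $0$ otherwise. On the left, each $f_i$ with leading monomial $x^\lambda$ contributes at least $2^{l(\lambda)}$ by $(*)$, and the others contribute nothing. So there is no such $f_i$ if $\lambda\notin DP_{k,n}$. If $\lambda\in DP_{k,n}$, there is exactly one, and its leading coefficient is $2^{l(\lambda)/2}$. Comparing the coefficients of $y^\lambda$ then gives $f_i=g_\lambda$, which completes the induction.

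Every $f_i$ is nonzero, so we obtain the required indexing. Finally, $\dim1_\nu U_\nu=2^{(t(U_\nu)+l(\nu))/2}$ is an integer. Hence $t(U_\nu)=d(\nu)$, and (4.1) follows. ∎

Index the $e_i$ and the $V_i$ in the same way, and let $\varphi_\nu$ be the character of the $\mathcal A_k$-module $V_\nu$. Theorem 2.2 now reads
$$W^\varepsilon\cong\bigoplus_{\nu\in DP_{k,n}}V_\nu\circ U_\nu,\qquad t(V_\nu)=\delta(\nu).\tag{4.3}$$
The next proposition shows that the $V_\nu$ are Schur's modules, with Schur's labels.

**Proposition 4.2 (Schur's formula).** *Up to isomorphism, $V_\nu$ does not depend on $n\ge l(\nu)$. The $V_\nu$, $\nu\in DP_k$, form a complete list of nonisomorphic simple $\mathcal A_k$-modules. For $\mu\in P_k$,*
$$\sum_{\nu\in DP_k}\varphi_\nu(\gamma^\mu)\,2^{-(l(\nu)+\delta(\nu))/2}Q_\nu=\begin{cases}2^{l(\mu)/2}p_\mu&\text{if }\mu\in OP_k,\\0&\text{otherwise.}\end{cases}\tag{4.4}$$

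*Proof.* Write $d=d(\nu)$ and $\delta=\delta(\nu)$, so that $\kappa=d+\delta-2d\delta$. By (S2) and (4.1), the trace of $\Psi(\gamma^\mu)D(x)$ on $V_\nu\circ U_\nu$ is
$$2^{-d\delta}\varphi_\nu(\gamma^\mu)\operatorname{Ch}[U_\nu](x)=2^{\kappa/2}\,\varphi_\nu(\gamma^\mu)\,2^{-(l(\nu)+\delta)/2}Q_\nu(x).$$
Sum over $\nu\in DP_{k,n}$ and use Proposition 3.3. This gives (4.4) in $n$ variables.

By (Q1), the $Q_\nu(x)$ with $\nu\in DP_{k,n}$ are linearly independent, so this identity determines the numbers $\varphi_\nu(\gamma^\mu)$. Setting variables equal to zero shows that these numbers do not depend on $n$. By §1, C, neither does $V_\nu$. Finally, for $n\ge k$ we have $A\cong\mathcal A_k$ by Lemma 3.2, so every simple module occurs. ∎

To state the duality up to strict isomorphism, we must fix the gradings. Fix each $V_\nu$ arbitrarily in its isomorphism class. For odd $k$, do the same with $U_\nu$.

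For even $k$, we have $d(\nu)=\delta(\nu)$. The $A$-module $e_\nu W^0$ is then a sum of $2^{-\delta(\nu)}\dim U_\nu$ copies of $V_\nu$, up to shifts. By (S1), the $e_\nu S$-module $\operatorname{Hom}_A(V_\nu,W^0)$ has dimension $\dim U_\nu$, so it is simple. We therefore take
$$U_\nu=\operatorname{Hom}_A(V_\nu,W^0)\qquad(k\text{ even}).$$
If moreover $\delta(\nu)=1$, choose an odd $\theta_\nu\in\operatorname{End}_A(V_\nu)$ with $\theta_\nu^2=-1$, and put
$$\theta'_\nu(u)=(-1)^{|u|}\sqrt{-1}\;u\theta_\nu\qquad(u\in U_\nu).$$
This is an odd element of $\operatorname{End}_S(U_\nu)$ with square $-1$. We define $(V_\nu\otimes U_\nu)^\pm$ by means of $\theta_\nu\otimes\theta'_\nu$.

**Theorem 4.3 (Yamaguchi [12, Th. 4.1]).** *For every $\varepsilon\in\mathbb Z_2^r$, the space $W^\varepsilon$ is a multiplicity-free $\mathcal A_k\otimes\mathcal U_n$-module. It pairs the simple modules $V_\nu$ and $U_\nu$, $\nu\in DP_{k,n}$, bijectively, as follows.*

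*(1) Let $k$ be even. Then $W^\varepsilon$ is strictly isomorphic to*
$$\bigoplus_{\delta(\nu)=0}V_\nu\otimes U_\nu\ \oplus\ \bigoplus_{\delta(\nu)=1}(V_\nu\otimes U_\nu)^+$$
*if $\alpha(\varepsilon)=0$, and to the shift of this module if $\alpha(\varepsilon)=1$. The summands are simple of type $M$, and*
$$\operatorname{End}_{\mathcal U_n}(W^\varepsilon)=\Psi(\mathcal A_k),\qquad\operatorname{End}_{\mathcal A_k}(W^\varepsilon)=\Theta(\mathcal U_n).$$

*(2) Let $k$ be odd. Then $W^\varepsilon$ is strictly isomorphic to $\bigoplus_\nu V_\nu\otimes U_\nu$. The summands are simple of type $Q$, and*
$$\operatorname{End}_{\mathcal U_n}(W^\varepsilon)\cong\mathcal C_1\otimes\Psi(\mathcal A_k),\qquad\operatorname{End}_{\mathcal A_k}(W^\varepsilon)\cong\mathcal C_1\otimes\Theta(\mathcal U_n).$$

*Proof.* By Theorems 3.4 and 2.2, $A^c=S$ and $S^c=A$. By Lemma 3.1, $\operatorname{End}(W^\varepsilon)=\mathcal C_\kappa\otimes R$. The supercentralizers of $A$ and $S$ in it are therefore $\mathcal C_\kappa\otimes S$ and $\mathcal C_\kappa\otimes A$. This proves all four formulas for endomorphism algebras.

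The decomposition is (4.3), and its summands are simple of type $\kappa$. It remains to check the gradings. If $k$ is odd, then $d(\nu)\delta(\nu)=0$, so $V_\nu\circ U_\nu=V_\nu\otimes U_\nu$. A simple module of type $Q$ is strictly isomorphic to its shift, so (2) follows.

Let $k$ be even. By Lemma 3.1, we may assume $\varepsilon=0$. The evaluation map
$$\operatorname{ev}\colon V_\nu\otimes U_\nu\to e_\nu W^0,\qquad v\otimes u\mapsto(-1)^{|v||u|}u(v),$$
is a nonzero even homomorphism to a simple module. If $\delta(\nu)=0$, its source is simple, so it is an isomorphism. If $\delta(\nu)=1$, then
$$\operatorname{ev}\big((\theta_\nu\otimes\theta'_\nu)(v\otimes u)\big)=(-1)^{|v|+(|v|+1)(|u|+1)+|u|}\sqrt{-1}\,u(\theta_\nu^2v)=\sqrt{-1}\,\operatorname{ev}(v\otimes u).$$
So $\operatorname{ev}$ vanishes on $(V_\nu\otimes U_\nu)^-$ and restricts to an isomorphism on $(V_\nu\otimes U_\nu)^+$. ∎

*Remark.* The modules above are those of [12]. There the isomorphism classes of $V_\nu$ and $U_\nu$ are characterized by (4.4) and (4.1), which settles the comparison for odd $k$. For even $k$, the grading of $U_\nu$ is fixed in [12] by taking $\operatorname{Hom}_{\mathcal C_k\otimes\mathcal A_k}(\mathcal C_ke\otimes V_\nu,W)$. Here $\mathcal C_k$ acts through the $\tau_i$, and $e$ is a nonzero multiple of the even idempotent $\prod_i(1+\zeta_i)/2$. Since $eW=W^0$, restriction to $e\otimes V_\nu$ identifies this space strictly with $\operatorname{Hom}_A(V_\nu,W^0)$. The operators $x_\nu,u_\nu$ of [12] then become $\theta_\nu,\theta'_\nu$.

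**Corollary 4.4 (Sergeev [8]).** *The superalgebra generated by the $\tau_i$ and the $\sigma_j$, and the superalgebra $\Theta(\mathcal U_n)$, are the supercentralizers of each other in $\operatorname{End}(W)$.*

*Proof.* Let $\mathcal C_k$ be generated by the $\tau_i$. By simplicity and dimension, $\operatorname{End}(W)=\mathcal C_k\otimes R$. By (1.3), the $\tau_i$ and the $\sigma_j$ generate $\mathcal C_k\otimes A$. The supercenter of $\mathcal C_k$ is $\mathbb C$, so the assertion follows from $A^c=S$ and $S^c=A$. ∎

## References

[1] J. Brundan and A. Kleshchev, *Projective representations of symmetric groups via Sergeev duality*, Math. Z. **239** (2002), 27–68.

[2] S.-J. Cheng and W. Wang, *Remarks on the Schur–Howe–Sergeev duality*, Lett. Math. Phys. **52** (2000), 143–153.

[3] S.-J. Cheng and W. Wang, *Dualities and Representations of Lie Superalgebras*, Grad. Stud. Math. 144, Amer. Math. Soc., 2012.

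[4] T. Józefiak, *Semisimple superalgebras*, Lecture Notes in Math. 1352, Springer, 1988, 96–113.

[5] I. G. Macdonald, *Symmetric Functions and Hall Polynomials*, 2nd ed., Clarendon Press, Oxford, 1995.

[6] I. Penkov, *Characters of typical irreducible finite-dimensional $\mathfrak q(n)$-modules*, Funct. Anal. Appl. **20** (1986), 30–37.

[7] I. Schur, *Über die Darstellung der symmetrischen und der alternierenden Gruppe durch gebrochene lineare Substitutionen*, J. Reine Angew. Math. **139** (1911), 155–250.

[8] A. N. Sergeev, *The tensor algebra of the identity representation as a module over the Lie superalgebras $\mathfrak{gl}(n,m)$ and $Q(n)$*, Math. USSR Sbornik **51** (1985), 419–427.

[9] A. N. Sergeev, *The Howe duality and the projective representations of symmetric groups*, Represent. Theory **3** (1999), 416–434. Section numbers refer to arXiv:math/9810148.

[10] C. T. C. Wall, *Graded Brauer groups*, J. Reine Angew. Math. **213** (1964), 187–199.

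[11] J. Wan and W. Wang, *Lectures on spin representation theory of symmetric groups*, Bull. Inst. Math. Acad. Sin. (N.S.) **7** (2012), 91–164.

[12] M. Yamaguchi, *A duality of the twisted group algebra of the symmetric group and a Lie superalgebra*, J. Algebra **222** (1999), 301–327. Theorem numbers refer to arXiv:math/9811090.

[13] M. Yamaguchi, *A duality of a twisted group algebra of the hyperoctahedral group and the queer Lie superalgebra*, Adv. Stud. Pure Math. **28** (2000), 401–422.
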